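\documentclass[a4paper]{article}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\Pb{\mathbf P}
\def\Ex{\mathbf E}
\def\bk{{\boldsymbol k}}
\def\bx{{\boldsymbol x}}
\def\bX{{\boldsymbol X}}
\def\gmin{g_{\min}}
\def\risk{\mathcal R}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{An elementary proof of the tight conditions for variable selection in nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comminges and Dalalyan showed how the sample size, the ambient dimension and the intrinsic dimension govern
the recovery of the relevant covariates of a smooth regression function. We give short, self-contained proofs
of their consistency theorem and of their impossibility theorem. The first follows from one Chernoff bound.
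The second was obtained from Fano's lemma, mixtures of Gaussian measures and the saddle point method. We derive
it from linear algebra and the inequalities of Chebyshev and Cauchy--Schwarz, by constructing admissible
functions that vanish at all the design points. This argument needs no orthogonality assumption on the design,
and it shows that the minimax probability of error tends to one.
\end{abstract}

\section{Introduction}\label{sec:1}

In many regression problems a large number $d$ of covariates is recorded, while the response depends on at most
$d^*$ of them. One would like to know how many observations $n$ it takes to identify these covariates. For linear
models with a well-behaved design, the answer is of order $d^*\log(d/d^*)$. Without a parametric model,
\citet{LW} and \citet{BL} obtained consistent procedures for bounded $d^*$ and for $d$ at most logarithmic in $n$.

\citet{CD11}, referred to below as CD, found the right orders of magnitude. When $d^*$ is fixed, $\log d$ may be
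proportional to $n$. When $d$ is polynomial in $n$, the intrinsic dimension may be proportional to $\log n$.
Their main result consists of two theorems: Theorem~1 proves the consistency of a rule that thresholds empirical
Fourier coefficients, and Theorem~2 gives conditions under which every rule fails. Most of the work goes into the
second. Its proof places Rademacher priors on the Fourier coefficients, bounds the $\chi^2$-divergence of the
resulting mixtures under a near-orthogonality assumption on the design, and applies Fano's lemma. To check that
the priors are admissible, it evaluates a ratio of two lattice point counts by the saddle point method. The journal
version \citep{CD12} sharpens the analysis in the white noise model and retains the saddle point computation.
We know of no simpler proof in the later literature.

Our approach is easiest to see in a special case. Fix a set $I$ of $d^*$ covariates, and consider the $2^{d^*}$
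trigonometric basis functions whose frequency is $\pm1$ in each coordinate of $I$ and $0$ elsewhere. If
$n<2^{d^*}$, some linear combination of unit norm vanishes at all the design points. This function is smooth,
every covariate in $I$ is relevant to it, and the data it generates are pure noise. As $I$ is arbitrary, no rule
can find it. To reach the exponent required by CD, we use a larger set of frequencies and choose the combination
as an extreme point of a section of a box. The outcome is as follows.
\begin{enumerate}
\item[$\checkmark$] The impossibility theorem follows from two separate obstructions. Either $n$ is small enough
for admissible functions to vanish on the design, or $n$ is too small to tell $\binom{d}{d^*}$ cosines apart.
No prior, information inequality or asymptotic count of lattice points is used.
\item[$\checkmark$] The statement obtained is stronger than the original. It holds for every deterministic
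design, with any positive constant in its hypothesis, and the probability of error tends to one.
\item[$\checkmark$] The consistency theorem is proved with its original estimator and constants. Here the gain
is more modest: we keep the plan of CD, and replace their two concentration arguments by one computation.
\end{enumerate}

The tools are classical. Functions vanishing at the sample points are the fooling functions of
information-based complexity \citep{HNUW,KU}, and the kernel of the sampling operator has recently been used for
lower bounds in regression on subsets by \citet{Biau}. The extreme point argument is familiar from the theory of
widths \citep{Pinkus} and from discrepancy theory \citep{BF}. Weighting lattice points by a discrete Gaussian
law comes from \citet{MO}; its probabilistic reading is developed by \citet{DGS}. Testing bounds based on the
second moment of a likelihood ratio are standard \citep[Chapter~2]{Tsybakov}, and the family of cosines is the one
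CD use for fixed $d^*$. What we add is the way these tools are combined, in Lemma~\ref{lem:vanish} and in the proof of
Theorem~\ref{thm2}. None of the cited results is assumed in our proofs.

Section~\ref{sec:2} describes the model and Section~\ref{sec:3} states the consistency theorem.
Section~\ref{sec:4} introduces the weights on the lattice, and Section~\ref{sec:5} proves the impossibility
theorem. The two theorems are compared in Section~\ref{sec:6}. The remaining proofs are in the Appendix.

\section{Notation and assumptions}\label{sec:2}

The data are pairs $(\bX_i,Y_i)\in[0,1]^d\times\RR$ with
$$
Y_i=f(\bX_i)+\sigma\varepsilon_i,\qquad i=1,\ldots,n.
$$
We use the real Fourier basis of $L^2([0,1]^d)$. Thus $\varphi_0=1$, and if the first nonzero entry of
$\bk\in\ZZ^d$ is positive, then $\varphi_\bk(\bx)=\sqrt2\cos(2\pi\bk\cdot\bx)$ and
$\varphi_{-\bk}(\bx)=-\sqrt2\sin(2\pi\bk\cdot\bx)$. We write
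$$
\theta_\bk=\theta_\bk[f]=\int_{[0,1]^d}f\varphi_\bk,\qquad Q_j[f]=\sum_{\bk:\,k_j\ne0}\theta_\bk^2 .
$$
The assumptions are those of CD.
\begin{description}
\item[{[C1]}] The pairs $(\bX_i,Y_i)$ are i.i.d., and $\bX_i$ has a density $g$ with $g\ge\gmin>0$ on $[0,1]^d$.
\item[{[C2$(\kappa,L)$]}] For every $j$ we have $\sum_\bk k_j^2\theta_\bk^2\le L$. Moreover, $f$ depends only on
the coordinates in a set $J=J_f$ with $|J|\le d^*$, and $Q_j[f]\ge\kappa$ for every $j\in J$.
\item[{[C3$(L_\infty,L_2)$]}] $|f(\bX_1)|\le L_\infty$ almost surely and $\Ex f(\bX_1)^2\le L_2^2$.
\item[{[C4]}] $\Ex[e^{t\varepsilon_i}\mid\bX_i]\le e^{t^2/2}$ almost surely, for all real $t$.
\end{description}
Condition [C4] is printed in CD for $t>0$, but their proof uses both signs, and we read it accordingly.
The set $J$ is called the sparsity pattern. Under [C2], $\theta_\bk=0$ unless the support of $\bk$ lies in $J$,
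as one sees by integrating in a coordinate outside $J$.

Two lattice point counts appear in the statements:
$$
N_1(d^*,\gamma)=\big|\{\bk\in\ZZ^{d^*}:\|\bk\|_2^2\le\gamma d^*\}\big|,\qquad
N(d^*,\gamma)=\big|\{\bk\in\ZZ^{d^*}:\|\bk\|_2^2\le\gamma d^*,\ k_1\ne0\}\big|.
$$
The second is also denoted by $N_1-N_2$ in CD. Clearly $N\le N_1$.

\section{Consistent recovery of the relevant variables}\label{sec:3}

Let $S$ be the set of $\bk\in\ZZ^d$ that have at most $d^*$ nonzero entries and satisfy $\|\bk\|_2\le m$.
The estimator of CD is
$$
\widehat J=\big\{j:\ |\widehat\theta_\bk|>\lambda\text{ for some }\bk\in S\text{ with }k_j\ne0\big\},
\qquad\text{where}\qquad
\widehat\theta_\bk=\frac1n\sum_{i=1}^n\frac{\varphi_\bk(\bX_i)}{g(\bX_i)}\,Y_i .
$$

\begin{theorem}\label{thm1}
Assume {\rm[C1]--[C4]}, and take
$$
m=\Big(\frac{2Ld^*}{\kappa}\Big)^{1/2},\qquad
\lambda=4(\sigma+L_2)\Big(\frac{d^*\log(6md)}{n\gmin^2}\Big)^{1/2}.
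$$
If
\begin{equation}\label{cond}
\frac{L_\infty^2d^*\log(6md)}{n}\le L_2^2\qquad\text{and}\qquad
\frac{128(\sigma+L_2)^2d^*N(d^*,2L/\kappa)\log(6md)}{n\gmin^2}\le\kappa,
\end{equation}
then $\Pb(\widehat J\ne J)\le(6md)^{-d^*}$.
\end{theorem}

This is Theorem~1 of CD, without the factor $3$ in its conclusion. The proof, in Appendix~\ref{app:A}, remains
valid if $\sigma$ is replaced throughout the statement by an upper bound.

\section{Weighting the lattice points of a ball}\label{sec:4}

For $0<z<1$, let $h(z)=\sum_{r\in\ZZ}z^{r^2}$, and let $\xi$ be a random integer with
$\Pb_z(\xi=r)=z^{r^2}/h(z)$. A vector of $d^*$ independent copies of $\xi$ has the law
\begin{equation}\label{pz}
p_z(\bk)=z^{\|\bk\|_2^2}\,h(z)^{-d^*},\qquad\bk\in\ZZ^{d^*}.
\end{equation}
The following facts take the place of the saddle point analysis.

\begin{proposition}\label{prop:1}
Let $\gamma>0$.
\begin{enumerate}
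\item[(i)] Exactly one $z=z_\gamma\in(0,1)$ satisfies $\Ex_z\xi^2=\gamma$, and it depends continuously on $\gamma$.
\item[(ii)] The probability $q_\gamma=\Pb_{z_\gamma}(\xi\ne0)$ is continuous in $\gamma$, and
$1\le\gamma/q_\gamma<\gamma\big(1+\frac1{2z_\gamma}\big)$.
\item[(iii)] $N_1(d^*,\gamma)\le\big(h(z)z^{-\gamma}\big)^{d^*}$ for every $z\in(0,1)$.
\end{enumerate}
\end{proposition}

Since $\Ex_z\xi^2=zh'(z)/h(z)$, the number $z_\gamma$ is the critical point of
$l_\gamma(z)=\log h(z)-\gamma\log z$, which is how CD define it.

\section{Tightness of the conditions}\label{sec:5}

As in the corresponding section of CD, we now take $\sigma=\kappa=1$ and independent standard Gaussian errors,
independent of the design. Let $\widetilde\Sigma_L$ be the class of functions satisfying [C2$(1,L)$]. Put
$$
M=\binom{d}{d^*},\qquad
\risk=\inf_{\widetilde J}\ \sup_{f\in\widetilde\Sigma_L}\Pb_f(\widetilde J\ne J_f),
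$$
where $\widetilde J$ ranges over all estimators. To bound $\risk$ from below, it is enough to find, for each
pattern, one function that is small on the design.

\begin{lemma}\label{lem:test}
Let the design be deterministic or random. Suppose that for every $I\subset\{1,\ldots,d\}$ with $|I|=d^*$
there is $f_I\in\widetilde\Sigma_L$ with pattern $I$ such that $\sum_{i=1}^nf_I(\bX_i)^2\le\rho$ almost surely.
Then $\risk\ge1-(e^\rho/M)^{1/2}$.
\end{lemma}

We apply this lemma to two families. The first consists of the cosines
\begin{equation}\label{cos}
f_I(\bx)=\sqrt2\cos\Big(2\pi\sum_{j\in I}x_j\Big).
\end{equation}
Each is a single basis function, so it belongs to $\widetilde\Sigma_L$ when $L\ge1$, and we may take $\rho=2n$.
The second family has $\rho=0$.

\begin{lemma}\label{lem:vanish}
Let $0<\beta<\gamma$ with $\gamma/q_\gamma<L$, and let $z=z_\gamma$. There is $d_1=d_1(L,\beta,\gamma)$ with the
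following property. If $d^*\ge d_1$ and $n\le(h(z)z^{-\beta})^{d^*}$, then for any points $\bX_1,\ldots,\bX_n$ and
any $I$ with $|I|=d^*$, some $f_I\in\widetilde\Sigma_L$ with pattern $I$ vanishes at all these points.
\end{lemma}

The idea is that a function with $\theta_\bk^2=p_z(\bk)$ has smoothness $\gamma$ and relevance $q_\gamma$ in each
coordinate of $I$. One can meet $n$ linear constraints while shrinking only $n$ of these coefficients, and $n$
typical frequencies carry almost no mass. The details are in Appendix~\ref{app:D}.

\begin{theorem}\label{thm2}
For every $L>0$ and $a>0$ there is $d_0=d_0(L,a)$ with the following property. Let $d^*\ge d_0$, and let
$\gamma^*>0$ satisfy $\gamma^*\big(1+\frac1{2z_{\gamma^*}}\big)\le L$. If
\begin{equation}\label{hyp}
\frac{N(d^*,\gamma^*)^2\,\log\binom{d}{d^*}}{n^2\,N_1(d^*,\gamma^*)}\ge a,
\end{equation}
then $\risk\ge1-M^{-1/4}\ge1-d^{-1/4}$ for every deterministic design.
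\end{theorem}

\begin{proof}
Condition \eqref{hyp} forces $d^*<d$, so that $M\ge d$. The set of admissible values of $\gamma^*$ is bounded by
$L$ and closed in $(0,\infty)$. If it is empty there is nothing to prove; otherwise let $\bar\gamma$ be its maximum.
Proposition~\ref{prop:1}(ii) gives $1\le\bar\gamma/q_{\bar\gamma}<L$. By continuity we can fix $\beta$ and
$\gamma$, depending only on $L$, such that
$$
\bar\gamma<\beta<\gamma\qquad\text{and}\qquad\gamma/q_\gamma<L.
$$
Put $z=z_\gamma$ and $n_0=(h(z)z^{-\beta})^{d^*}$. Choose $d_0\ge d_1$ so that
$az^{-(\beta-\bar\gamma)d_0}\ge4$.

If $n\le n_0$, Lemma~\ref{lem:vanish} and Lemma~\ref{lem:test} with $\rho=0$ give $\risk\ge1-M^{-1/2}$.

If $n>n_0$, Proposition~\ref{prop:1}(iii) gives
$N_1(d^*,\gamma^*)\le(h(z)z^{-\bar\gamma})^{d^*}<n\,z^{(\beta-\bar\gamma)d^*}$. Since $N\le N_1$, condition
\eqref{hyp} then yields
$$
\log M\ge\frac{an^2}{N_1(d^*,\gamma^*)}\ge an\,z^{-(\beta-\bar\gamma)d^*}\ge4n .
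$$
Lemma~\ref{lem:test}, applied to the cosines \eqref{cos}, gives $\risk\ge1-e^nM^{-1/2}\ge1-M^{-1/4}$.
\end{proof}

Theorem~2 of CD is the case where $\gamma^*$ is the largest admissible value with $\gamma^*d^*$ an integer,
the design is nearly orthogonal, and $a=\alpha/5$ for some $0<\alpha<\log(3/2)/\log3$. Its conclusion is
$\risk\ge c$ for some $c>0$. The use of Fano's lemma there appears to require $a=5/\alpha$ instead;
Theorem~\ref{thm2} covers both values.

\begin{remark}
Removing the orthogonality assumption enlarges the scope of the theorem. Let $K=N_1(d^*,L)$. In the two-sided form
used in the proof of CD, the assumption bounds the off-diagonal entries of the $K\times K$ matrix
$\big(\frac1n\sum_i\varphi_\bk(\bX_i)\varphi_{\bk'}(\bX_i)\big)$ by $n/K^2$ in absolute value. Here $\bk$ and
$\bk'$ run over the ball that defines $K$. Since $\varphi_\bk^2+\varphi_{-\bk}^2=2$, at least $K/2$ diagonal
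entries are $\ge1$. If $n<K$, the corresponding principal submatrix is strictly diagonally dominant, hence
invertible. The matrix has rank at most $n$, so in all cases $n\ge K/2\ge3^{d^*}/2$ when $L\ge1$. Thus no design
satisfies the assumption once $d^*/\log n$ is large.
\end{remark}

For bounded $d^*$ the cosines suffice. Lemma~\ref{lem:test} and the inequality $M\ge(d/d^*)^{d^*}$ give the
following form of Proposition~2 of CD.

\begin{proposition}\label{prop:2}
Let $L\ge1$ and $0<\alpha<1/2$. If $d^*\log(d/d^*)\ge n/\alpha$, then
$\risk\ge1-e^{-n(1-2\alpha)/(2\alpha)}$ for every deterministic or random design.
\end{proposition}

\section{Discussion}\label{sec:6}

Let $\sigma=\kappa=1$, fix $L>1$ and the other constants of Section~\ref{sec:2}, and let $n,d\to\infty$. The
two regimes described by CD follow directly.
\begin{enumerate}
\item[$\checkmark$] \emph{Fixed sparsity.} Conditions \eqref{cond} hold when $(\log d)/n$ is below a small constant.
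Proposition~\ref{prop:2} rules out consistency when this ratio is above a large one.
\item[$\checkmark$] \emph{Increasing sparsity.} By Proposition~\ref{prop:1}(iii), conditions \eqref{cond} hold
as soon as
\begin{equation}\label{suff}
l_{2L}(z_{2L})\,d^*+\log d^*+\log\log(6md)-\log n\le C,
\end{equation}
for a suitable constant $C$. In the other direction, admissible values of $\gamma^*$ exist, because
$\gamma(1+\frac1{2z_\gamma})\to1$ as $\gamma\to0$. With $\beta$ and $z$ as in the proof of Theorem~\ref{thm2}, put
$b=l_\beta(z)>0$. The two cases of that proof show that, for $d_1\le d^*<d$, we have $\risk\ge1-d^{-1/4}$ whenever
\begin{equation}\label{nec}
n\le\max\big\{e^{bd^*},\ \tfrac14\log M\big\}.
\end{equation}
If $d^*\le d^{1-\epsilon}$, a maximum being at least a geometric mean, \eqref{nec} holds as soon as
$$
b\,d^*+\log d^*+\log\log d-2\log n\ge\log(4/\epsilon).
$$
\end{enumerate}
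In particular, for $d$ polynomial in $n$, recovery succeeds when $d^*\le c_0\log n$ with
$c_0<1/l_{2L}(z_{2L})$, and it fails when $b^{-1}\log n\le d^*<d$. The exact asymptotics of $N_1$ in
Proposition~1 of CD are not needed for either theorem, and we have not reproved them. Their effect on \eqref{suff}
would be to replace $\log d^*$ by $\frac12\log d^*$.

As in CD, Theorem~\ref{thm1} concerns a random design, while Theorem~\ref{thm2} concerns a deterministic design
and does not impose [C3]. The functions of Lemma~\ref{lem:vanish} depend on the design points. We therefore make no
claim that \eqref{nec} is an obstruction when $f$ is fixed before a random design is drawn, nor in the white noise
model of \citet{CD12}.

\appendix

\section{Proof of Theorem~\ref{thm1}}\label{app:A}

If $m<1$, then $S=\{0\}$ and $Q_j[f]\le L<\kappa$, so $\widehat J$ and $J$ are both empty. Assume $m\ge1$, and put
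$$
\Lambda=d^*\log(6md),\qquad t=\frac{\gmin}{\sigma+L_2}\sqrt{\frac{\Lambda}{n}},\qquad\text{so that}\qquad
nt\lambda=4\Lambda .
$$
Fix $\bk$ and a sign, and let $W=\pm t\varphi_\bk(\bX_1)/g(\bX_1)$ and $U=Wf(\bX_1)$. Then $W^2\le2t^2/\gmin^2$ and
$\Ex U=\pm t\theta_\bk$, and the first condition in \eqref{cond} gives $|U|\le\sqrt2$. For $|u|\le3/2$ we have
$e^u\le1+u+u^2$, because $j!\ge2\cdot3^{j-2}$ for $j\ge2$. Conditioning on $\bX_1$ and using [C4] and [C3], we get
$$
\Ex e^{WY_1}\le e^{t^2\sigma^2/\gmin^2}\big(1+\Ex U+\Ex U^2\big)
\le\exp\Big(\pm t\theta_\bk+\frac{t^2(\sigma^2+2L_2^2)}{\gmin^2}\Big)
\le\exp\Big(\pm t\theta_\bk+\frac{2\Lambda}{n}\Big).
$$
By independence and Markov's inequality,
$\Pb\big(\pm(\widehat\theta_\bk-\theta_\bk)>\lambda\big)\le e^{2\Lambda-nt\lambda}=e^{-2\Lambda}$.
Every element of $S$ is a sum of $d^*$ vectors, each having at most one nonzero entry, an integer in $[-m,m]$.
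Hence $|S|\le(1+2md)^{d^*}\le(3md)^{d^*}\le e^\Lambda/2$. So, with probability at least $1-e^{-\Lambda}$,
\begin{equation}\label{good}
|\widehat\theta_\bk-\theta_\bk|\le\lambda\qquad\text{for all }\bk\in S.
\end{equation}

Suppose that \eqref{good} holds. If $j\notin J$, then $\theta_\bk=0$ whenever $k_j\ne0$, so $j\notin\widehat J$.
Let $j\in J$. From $\sum_\bk\|\bk\|_2^2\theta_\bk^2\le Ld^*=\kappa m^2/2$ we get
$\sum_{\|\bk\|_2>m}\theta_\bk^2<\kappa/2$. The second condition in \eqref{cond} then gives
$$
\sum_{\bk\in S:\,k_j\ne0}\theta_\bk^2>\frac\kappa2\ge4\lambda^2N(d^*,2L/\kappa).
$$
The nonzero terms of this sum have support in $J$, so there are at most $N(d^*,2L/\kappa)$ of them. One of them
therefore has $|\theta_\bk|>2\lambda$, and \eqref{good} shows that $j\in\widehat J$. \qed

\section{Proof of Proposition~\ref{prop:1}}\label{app:B}

(i) Termwise differentiation gives $z\frac{d}{dz}\Ex_z\xi^2=\operatorname{Var}_z(\xi^2)>0$. As $z\to0$, we have
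$\Ex_z\xi^2\sim2z$. As $z\to1$, we have $h(z)\to\infty$, so the probability of each finite set tends to $0$ and
$\Ex_z\xi^2\to\infty$. Thus $z\mapsto\Ex_z\xi^2$ is a homeomorphism of $(0,1)$ onto $(0,\infty)$.

(ii) We have $1/q_\gamma=1+1/(h(z_\gamma)-1)$ and $h(z_\gamma)-1>2z_\gamma$. Also $\gamma\ge q_\gamma$, since
$\xi^2\ge\mathbf 1_{\{\xi\ne0\}}$.

(iii) By \eqref{pz}, each point with $\|\bk\|_2^2\le\gamma d^*$ has mass at least $z^{\gamma d^*}h(z)^{-d^*}$, and
the total mass is $1$. \qed

\section{Proof of Lemma~\ref{lem:test}}\label{app:C}

Let $\Pb_0$ be the law of the data when $f=0$. For any estimator, the $M$ events $\{\widetilde J=I\}$ are disjoint, so
$\Pb_0(\widetilde J=I)\le1/M$ for some $I$. The density of $\Pb_{f_I}$ with respect to $\Pb_0$ is
$Z=\exp\sum_i\big(f_I(\bX_i)Y_i-\frac12f_I(\bX_i)^2\big)$, and
$\Ex_0Z^2=\Ex_0\exp\sum_if_I(\bX_i)^2\le e^\rho$. By the Cauchy--Schwarz inequality,
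$\Pb_{f_I}(\widetilde J=I)=\Ex_0\big[Z\,\mathbf 1_{\{\widetilde J=I\}}\big]\le(e^\rho/M)^{1/2}$. \qed

\section{Proof of Lemma~\ref{lem:vanish}}\label{app:D}

Identify $\ZZ^{d^*}$ with the set of frequencies supported in $I$. Put $\delta=(\gamma-\beta)/2$ and
$$
\Omega=\big\{\bk\in\ZZ^{d^*}:\ \big|\|\bk\|_2^2-\gamma d^*\big|\le\delta d^*\big\}.
$$
This set is finite. Chebyshev's inequality, formula \eqref{pz} and the bound on $n$ give
\begin{equation}\label{typical}
p_z(\Omega^c)\le\frac{\operatorname{Var}_z(\xi^2)}{\delta^2d^*},\qquad
n\max_{\bk\in\Omega}p_z(\bk)\le z^{(\gamma-\delta-\beta)d^*}=z^{\delta d^*}.
\end{equation}
Consider the vectors $\theta\in\RR^\Omega$ satisfying
$$
\theta_\bk^2\le p_z(\bk)\quad(\bk\in\Omega),\qquad
\sum_{\bk\in\Omega}\theta_\bk\varphi_\bk(\bX_i)=0\quad(i=1,\ldots,n).
$$
They form a compact set containing $0$. Choose one of maximal Euclidean norm. Then at most $n$ of the inequalities
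are strict. Otherwise the $n$ equations would have a nonzero solution $u$ supported on the indices where the inequality
is strict. For small $s>0$, both $\theta+su$ and $\theta-su$ would satisfy all the constraints, and one of them would be
longer than $\theta$.

The function $f=\sum_{\bk\in\Omega}\theta_\bk\varphi_\bk$ depends only on the coordinates in $I$ and vanishes on the
design. For $j\in I$,
$$
\sum_\bk k_j^2\theta_\bk^2\le\Ex_z\xi^2=\gamma,\qquad
Q_j[f]\ge q_\gamma-p_z(\Omega^c)-n\max_{\bk\in\Omega}p_z(\bk).
$$
Since $q_\gamma>\gamma/L$, the bounds \eqref{typical} show that $Q_j[f]\ge\gamma/L$ for all $j\in I$ once $d^*$ is at
least some $d_1(L,\beta,\gamma)$. The function $f_I=(L/\gamma)^{1/2}f$ then has all the required properties. \qed

\end{document}
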